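\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\SC}{\mathcal C}
\newcommand{\SD}{\mathcal D}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\nclos}[3]{\langle #1 \rangle_{#2,#3}}

\begin{document}

\title{A Short Proof of the Collapse of Finite Noise Levels\\ in Language Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the language generation model of Kleinberg and Mullainathan, an algorithm reads examples from an unknown language and must eventually produce new members of it. Raman and Raman (2025) allowed finitely many of the examples to be wrong. Li and Zhang (2026) then proved that, for uniform and for non-uniform generation, a collection that can be generated with one wrong example can be generated with any finite number of them. We give a short, self-contained proof of their theorem. It uses no induction on the noise level and no characterization of generatability: we write a finite intersection with no redundant term and run the given generator once, on a sample built from witnesses to the terms. One construction covers the uniform, non-uniform, and noise-dependent settings. The same argument gives the sharp bound $\NC_i \le i \cdot \NC_1$ for the noisy closure dimension, where the original proof gives a bound doubly exponential in $i$. We also recover Li and Zhang's characterizations, and shorten their separation of noisy from noiseless generation.
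\end{abstract}

\section{Introduction}\label{sec:intro}

Language models are trained on data that contains errors, and it is natural to ask how the number of errors affects what can be learned. The question has an exact answer in the model of \emph{language generation in the limit}, due to Kleinberg and Mullainathan~\cite{KM24}. An adversary picks an infinite target language from a known collection and lists its strings one at a time. After each string, an algorithm makes a proposal. From some point on, every proposal must be a member of the target that has not yet been listed. This can be achieved for every countable collection~\cite{KM24}, even though identifying the target is often impossible~\cite{Gol67,Ang80}.

Li, Raman, and Tewari~\cite{LRT25} asked when the number of examples needed can be bounded in advance. Generation is \emph{uniform} if one bound serves the whole collection, and \emph{non-uniform} if the bound may depend on the target but not on the order of the examples. Raman and Raman~\cite{RR25} let the adversary add finitely many strings from outside the target. Their \emph{noise-dependent} notions ask for one algorithm that copes with every finite amount of noise, with a bound that may grow with that amount. Bai, Panigrahi, and Zhang~\cite{BPZ26} fixed the amount of noise, and found that for generation in the limit each additional noisy string makes the problem strictly harder.

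Li and Zhang~\cite{LZ26} discovered that uniform and non-uniform generation behave differently: the first noisy string makes the problem strictly harder, and further ones do not. Their proof begins by characterizing uniform generation at each noise level $i$ through the noisy closure dimension $\NC_i$. Its central step is the inequality $\NC_{i-1} \ge \lfloor \sqrt{\NC_i} \rfloor$ for $i \ge 2$. To obtain it, they cut a sample into blocks, check in several cases that each block is consistent with some language, and draw a new sample from the closures of the blocks. Induction on $i$ then settles the uniform case. The non-uniform case needs a second characterization, and the noise-dependent cases rely on three results from~\cite{RR25}.

In this paper we give a more direct proof. Suppose that only finitely many strings are common to all languages that omit at most $i$ strings of a sample $S$. Write this finite set as an intersection with no redundant term. Each term then has a \emph{witness}, a string that lies in all the other terms but not in it. The witnesses and the intersection together form a new sample. It has at most one noisy string for each language involved, and it leaves no output that is correct for all of them. So if the collection can be uniformly generated with one noisy string, the new sample is small, and $S$ is at most $i$ times as large.

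This is Lemma~\ref{lem:main}. The resulting bound is explicit enough that one generator, defined in Lemma~\ref{lem:generator}, handles all targets and all noise levels. These two lemmas contain the whole proof of the equivalence. No result from the literature is assumed.

\subsection{Other Related Work}

Several of our ingredients have appeared before. Building an auxiliary sample with noise level $1$ is an idea of~\cite{LZ26}, although their sample is built differently. Defeating a generator by showing it all of a finite closure, and sorting languages by the number of examples they need, go back to~\cite{LRT25,RR25}. Choosing a point in all but one member of a family is a standard step in Helly-type arguments, as in Radon's proof of Helly's theorem~\cite{Rad21}. Our use of it was suggested by the Baker--Pixley theorem~\cite{BP75}, in which an operation that tolerates one wrong argument yields a Helly-type property.

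The closest argument we know in language generation is due to Wang and Ye~\cite{WY26}, who study differential privacy. They show that the closure of a sample remains infinite under the removal of any $t$ examples, provided that the sample size exceeds the closure dimension plus $t$ times a certain Helly number. In bounding that number for privately generatable collections, they take a smallest subfamily with finite intersection and give the generator strings that lie in all but one of its members. Butoi and Cotterell~\cite{BC26} show, for finite collections $\SC$ from several language classes, that noise level $i$ adds at most $i\abs{\SC}$ to the noiseless sample bound. Inequality~\eqref{eq:count} below is a union bound of the same kind as in these two works. What we add is that the witnesses form a legal input at noise level $1$, so that tolerating one noisy string already bounds the number of terms.

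Other work on noise treats infinite contamination~\cite{MVYZ26} and mistake bounds~\cite{KPR26}. The Lean library of~\cite{LZ26a} includes a development devoted to~\cite{LZ26}.

\section{Preliminaries}\label{sec:prelim}

We fix a countably infinite universe $U$, whose elements are called strings, and write $\NN = \{0,1,\dots\}$. Languages are infinite subsets of $U$. A collection is any set of languages, countable or not. The intersection of an empty family of subsets of $U$ is taken to be $U$.

\subsection{Generation in the Limit}

A \emph{generator} is a function $G$ from finite lists of strings to strings; it need not be computable. The adversary chooses a target $K$ from a collection $\SC$ and presents a sequence $x_0, x_1, \dots$ of distinct strings. The generator is \emph{correct at time $t$} if
\[
G(x_0,\dots,x_t) \in K \setminus \{x_0,\dots,x_t\}.
\]
In the noiseless model the sequence lists exactly the strings of $K$, and generation in the limit asks for correctness at all sufficiently large times~\cite{KM24}. When we define a generator below, its value is arbitrary on any input that the definition does not cover.

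\subsection{Noisy Generation}

An \emph{enumeration of $K$ with noise level $i$} is a sequence of distinct strings consisting of all of $K$ and at most $i$ other strings. It is convenient to work with finite lists instead.

\begin{definition}[$(d,i)$-correctness]
Let $d \ge 1$ and $i \ge 0$. A generator $G$ is \emph{$(d,i)$-correct} for a language $K$ if, for every list $\sigma$ of at least $d$ distinct strings of which at most $i$ lie outside $K$, the string $G(\sigma)$ belongs to $K$ and does not occur in $\sigma$.
\end{definition}

This property is preserved when $d$ increases or $i$ decreases. Any list $\sigma$ as above extends to an enumeration of $K$ with noise level $i$, by appending the rest of $K$. Hence $G$ is $(t^\star+1,i)$-correct for $K$ exactly when it is correct at all times $t \ge t^\star$ on all such enumerations. The usual definitions therefore take the following form.

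\begin{definition}[Noisy generation~\cite{RR25,LZ26}]
A collection $\SC$ is
\begin{itemize}
\item \emph{uniformly generatable with noise level $i$} if $\exists G\ \exists d\ \forall K \in \SC$,
\item \emph{non-uniformly generatable with noise level $i$} if $\exists G\ \forall K \in \SC\ \exists d$,
\item \emph{uniformly noise-dependently generatable} if $\exists G\ \forall i\ \exists d\ \forall K \in \SC$,
\item \emph{non-uniformly noise-dependently generatable} if $\exists G\ \forall i\ \forall K \in \SC\ \exists d$,
\end{itemize}
the generator $G$ is $(d,i)$-correct for $K$. Generation without noise is the case of noise level $0$.
\end{definition}

\begin{definition}[Noisy closure and its dimension~\cite{RR25}]
For a finite set $S \subseteq U$, put
\[
\SC(S,i) = \{L \in \SC : \abs{S \setminus L} \le i\}
\qquad\text{and}\qquad
\nclos{S}{\SC}{i} = \bigcap_{L \in \SC(S,i)} L .
\]
The \emph{noisy closure dimension} $\NC_i(\SC)$ is the supremum of $\abs{S}$ over the finite sets $S$ for which $\nclos{S}{\SC}{i}$ is finite. It is $0$ if there are no such sets.
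\end{definition}

If $\SC(S,i)$ is empty, then our closure is $U$ and $S$ does not count towards the dimension. Earlier papers exclude such sets explicitly, so the dimension is the same as theirs.

\subsection{Our Results}

Our main contribution is a new proof of the following theorem.

\begin{theorem}[\cite{LZ26}]\label{thm:main}
Let $\SC$ be a collection and let $i \ge 1$. Then $\SC$ is uniformly generatable with noise level $i$ exactly when it is uniformly generatable with noise level $1$. The same holds for non-uniform generation.
\end{theorem}

We also reprove the other three main results of~\cite{LZ26}. The first shows that level $1$ cannot be replaced by level $0$.

\begin{theorem}[\cite{LZ26}]\label{thm:separation}
Some collection is uniformly generatable without noise, yet is not even non-uniformly generatable with noise level $1$.
\end{theorem}

The other two extend the equivalence to noise-dependent generation and describe the collections concerned.

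\begin{theorem}[\cite{LZ26}]\label{thm:uniform}
For each collection $\SC$ and each $i \ge 1$, these conditions are equivalent:
\begin{enumerate}
\item $\NC_1(\SC)$ is finite;
\item $\SC$ is uniformly generatable with noise level $i$;
\item $\SC$ is uniformly noise-dependently generatable.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{LZ26}]\label{thm:nonuniform}
For each collection $\SC$ and each $i \ge 1$, these conditions are equivalent:
\begin{enumerate}
\item $\SC$ is the union of a chain $\SC_0 \subseteq \SC_1 \subseteq \cdots$ in which every $\NC_1(\SC_j)$ is finite;
\item $\SC$ is non-uniformly generatable with noise level $i$;
\item $\SC$ is non-uniformly noise-dependently generatable.
\end{enumerate}
\end{theorem}

Finally, our proof determines the worst-case cost of noise. Iterating the inequality of~\cite{LZ26} gives $\NC_i(\SC) < (\NC_1(\SC)+1)^{2^{i-1}}$ when $\NC_1(\SC)$ is finite. The true dependence on $i$ is linear.

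\begin{theorem}\label{thm:linear}
Every collection satisfies $\NC_i(\SC) \le i \cdot \NC_1(\SC)$ for all $i \ge 1$. For each $d \ge 2$, there is a collection with $\NC_i(\SC) = id$ for all $i \ge 1$.
\end{theorem}

\section{Noisy uniform generation}\label{sec:unif}

We start with the two lemmas behind Theorem~\ref{thm:main}, and then draw their consequences for uniform generation.

\begin{lemma}\label{lem:main}
Let $d,i \ge 1$, and let $G$ be $(d,1)$-correct for every language in a collection $\SD$. Then $\nclos{S}{\SD}{i}$ is infinite for every finite set $S$ with $\abs{S} > i(d-1)$.
\end{lemma}

\begin{proof}
Suppose that $I = \nclos{S}{\SD}{i}$ is finite. Sort the languages $L \in \SD(S,i)$ into groups according to the set $S \setminus L$. There are finitely many groups. Discard groups one at a time, for as long as this can be done without changing the intersection of the remaining languages. We are left with
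\[
I = P_1 \cap \dots \cap P_m,
\]
where $P_j$ is the intersection of the $j$th remaining group and no term can be dropped. Here $m \ge 1$, because $I \ne U$. As $P_j$ cannot be dropped, some string $w_j$ lies outside $P_j$ and inside all the other terms. Put
\[
X = I \cup \{w_1,\dots,w_m\}.
\]
The $w_j$ are distinct and lie outside $I$, so $\abs{X} = \abs{I} + m$. The languages in a group all omit the same strings of $S$, so $\abs{S \setminus P_j} \le i$. Therefore
\begin{equation}\label{eq:count}
i(d-1) < \abs{S} \le \abs{I} + im \le i\abs{X},
\end{equation}
and $\abs{X} \ge d$.

Let $z$ be the output of $G$ on $X$, listed in any order. Each language $L$ in the $j$th group contains $X \setminus \{w_j\}$, so $(d,1)$-correctness gives $z \in L \setminus X$. This holds for every language in every remaining group. Hence $z \in I \setminus X$, which is impossible because $I \subseteq X$.
\end{proof}

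\begin{lemma}\label{lem:generator}
For every generator $G$ there is a generator $H$ with the following property. If $G$ is $(d,1)$-correct for a language $K$, then $H$ is $(\max(d,i)^2,\,i)$-correct for $K$ for every $i \ge 0$.
\end{lemma}

\begin{proof}
Let $\SD_n$ be the collection of all languages for which $G$ is $(n,1)$-correct. On a list of distinct strings forming a nonempty set $S$, the generator $H$ sets $n = \lfloor \sqrt{\abs{S}} \rfloor$ and outputs a string of $\nclos{S}{\SD_n}{n} \setminus S$. Such a string exists by Lemma~\ref{lem:main}, since $\abs{S} > n(n-1)$.

If $\abs{S} \ge \max(d,i)^2$ and $\abs{S \setminus K} \le i$, then $n \ge d$ and $n \ge i$. Thus $K \in \SD_n(S,n)$, and the output lies in $K \setminus S$.
\end{proof}

The uniform half of Theorem~\ref{thm:main} follows at once, together with its noise-dependent form.

\begin{theorem}\label{thm:uniform-equiv}
For each $i \ge 1$, uniform generatability with noise level $1$, uniform generatability with noise level $i$, and uniform noise-dependent generatability are equivalent.
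\end{theorem}

\begin{proof}
By definition, the third property implies the second and the second implies the first. If $G$ is $(d,1)$-correct for all $K \in \SC$, then the generator $H$ of Lemma~\ref{lem:generator} is $(\max(d,j)^2,j)$-correct for all $K \in \SC$ and all $j \ge 0$. So the first implies the third.
\end{proof}

The dimension has played no part so far. Its known relation to generation~\cite{RR25,LZ26} is also a consequence of Lemma~\ref{lem:main}.

\begin{lemma}\label{lem:dimension}
Let $d \ge 1$. Then $\NC_1(\SC) < d$ if and only if some generator is $(d,1)$-correct for every language in $\SC$.
\end{lemma}

\begin{proof}
If $\NC_1(\SC) < d$, then on any set $S$ of at least $d$ examples we can output a string of $\nclos{S}{\SC}{1} \setminus S$. This string lies in every $K \in \SC$ with $\abs{S \setminus K} \le 1$. The converse is the case $i = 1$ of Lemma~\ref{lem:main}.
\end{proof}

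\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:dimension}, condition 1 is equivalent to uniform generatability with noise level $1$. Now apply Theorem~\ref{thm:uniform-equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We may assume that $d = \NC_1(\SC)$ is finite. Lemma~\ref{lem:dimension} provides a generator that is $(d+1,1)$-correct throughout $\SC$, and Lemma~\ref{lem:main} then gives $\NC_i(\SC) \le id$.

For equality, divide $U$ into $d \ge 2$ infinite parts, and let $\SC$ consist of all nonempty unions of parts. If $S$ has exactly $i$ strings in each part, then $\SC(S,i)$ contains the complement of each part, so $\nclos{S}{\SC}{i}$ is empty. If $\abs{S} > id$, then some part holds more than $i$ strings of $S$, and that part is contained in $\nclos{S}{\SC}{i}$. Hence $\NC_i(\SC) = id$.
\end{proof}

\section{Noisy non-uniform generation}\label{sec:nonunif}

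The generator of Lemma~\ref{lem:generator} does not depend on $d$, so it also gives the non-uniform half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:nonuniform-equiv}
For each $i \ge 1$, non-uniform generatability with noise level $1$, non-uniform generatability with noise level $i$, and non-uniform noise-dependent generatability are equivalent.
\end{theorem}

\begin{proof}
Again we need only show that the first property implies the third. If $G$ is $(d_K,1)$-correct for each $K \in \SC$, then $H$ is $(\max(d_K,j)^2,j)$-correct for each $K \in \SC$ and each $j \ge 0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The description by chains now has to be checked only at noise level $1$, where the standard argument of~\cite{LRT25} applies.

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
By Theorem~\ref{thm:nonuniform-equiv}, it is enough to compare condition 1 with non-uniform generatability with noise level $1$. Suppose that $G$ achieves the latter, and let $\SC_j$ consist of the languages in $\SC$ for which $G$ is $(j+1,1)$-correct. These collections form a chain with union $\SC$, and $\NC_1(\SC_j) \le j$ by Lemma~\ref{lem:dimension}.

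Conversely, take a chain as in condition 1. On a set $S$ of examples, find the largest $j \le \abs{S}$ with $\NC_1(\SC_j) < \abs{S}$, if there is one, and output a string of $\nclos{S}{\SC_j}{1} \setminus S$. Let $K \in \SC_k$. Once $\abs{S} > \max(k,\NC_1(\SC_k))$, the index $j$ exists and is at least $k$, so $K \in \SC_j$. The output then lies in $K \setminus S$ whenever $\abs{S \setminus K} \le 1$.
\end{proof}

It remains to separate noise levels $0$ and $1$. We use the collection and the test inputs of~\cite{LZ26}, and replace their three cases and iterative construction by one application of the pigeonhole principle.

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Take $U = \NN \times \NN$, call $B_c = \{c\} \times \NN$ a column, and let $\SC$ consist of all nonempty unions of columns. A generator that outputs an unseen string from the column of its first example is $(1,0)$-correct for every language in $\SC$.

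Now let $G$ be any generator. Partition $\NN$ into blocks $A_1, A_2, \dots$ with $\abs{A_n} = n$. Let $\sigma_n$ list the strings $(c,0)$ with $c \in A_n$, and let $c_n$ be the index of the column containing $G(\sigma_n)$. There is a set $Z \subseteq \NN$ that meets each block at most once and contains $c_n$ for infinitely many $n$. Indeed, if the $c_n$ take finitely many values, choose one value that occurs infinitely often. Otherwise they meet infinitely many blocks, and we choose one value from each of those blocks.

Put $K = \bigcup_{c \notin Z} B_c$, which belongs to $\SC$ because $A_2 \not\subseteq Z$. Every $\sigma_n$ has at most one string outside $K$, while $G(\sigma_n) \notin K$ for infinitely many $n$. Since $\sigma_n$ has length $n$, there is no $d$ for which $G$ is $(d,1)$-correct for $K$.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

The proof shows why the collapse starts at noise level $1$. Each term of an irredundant intersection omits exactly one of the witnesses, so one noisy string is just enough to make them a legal sample. This bounds the number of terms, and each term accounts for at most $i$ noisy examples. The argument needs a bound that holds for all orders of the examples, which generation in the limit does not supply; there the hierarchy is strict~\cite{BPZ26}. Our generators, like those of~\cite{LZ26}, are not effective. It would be interesting to know under which forms of access to the collection the equivalence holds for computable generators.

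{\small
\begin{thebibliography}{MVYZ26}

\bibitem[Ang80]{Ang80}
Dana Angluin. Inductive inference of formal languages from positive data. \emph{Information and Control}, 45(2):117--135, 1980.

\bibitem[BC26]{BC26}
Alexandra Butoi and Ryan Cotterell. On the sample complexity of language generation in the limit with noise, prompts, and feedback. arXiv:2611.39753, 2026.

\bibitem[BP75]{BP75}
Kirby A. Baker and Alden F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Mathematische Zeitschrift}, 143:165--174, 1975.

\bibitem[BPZ26]{BPZ26}
Yannan Bai, Debmalya Panigrahi, and Ian Zhang. Language generation in the limit: Noise, loss, and feedback. In \emph{SODA}, 2026. arXiv:2507.15319.

\bibitem[Gol67]{Gol67}
E. Mark Gold. Language identification in the limit. \emph{Information and Control}, 10(5):447--474, 1967.

\bibitem[KM24]{KM24}
Jon Kleinberg and Sendhil Mullainathan. Language generation in the limit. In \emph{NeurIPS}, 2024.

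\bibitem[KPR26]{KPR26}
Jon Kleinberg, Charlotte Peale, and Omer Reingold. Mistake-bounded language generation. arXiv:2605.10809, 2026.

\bibitem[LRT25]{LRT25}
Jiaxun Li, Vinod Raman, and Ambuj Tewari. Generation through the lens of learning theory. In \emph{COLT}, 2025. arXiv:2410.13714.

\bibitem[LZ26]{LZ26}
Aaron Li and Ian Zhang. Characterizing the effect of noise in language generation in the limit. arXiv:2601.21237, 2026.

\bibitem[LZ26a]{LZ26a}
Shuangping Li and Peng Zhang. GenLimitLib: A formal library for language generation in the limit and AI-assisted mathematical research. arXiv:2609.36663, 2026.

\bibitem[MVYZ26]{MVYZ26}
Anay Mehrotra, Grigoris Velegkas, Xifan Yu, and Felix Zhou. Language generation with infinite contamination. In \emph{COLT}, PMLR 336:5053--5112, 2026.

\bibitem[Rad21]{Rad21}
Johann Radon. Mengen konvexer K\"orper, die einen gemeinsamen Punkt enthalten. \emph{Mathematische Annalen}, 83:113--115, 1921.

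\bibitem[RR25]{RR25}
Ananth Raman and Vinod Raman. Generation from noisy examples. In \emph{ICML}, 2025. arXiv:2501.04179.

\bibitem[WY26]{WY26}
Di Wang and Peng Ye. Private uniform language generation. arXiv:2611.00797, 2026.

\end{thebibliography}
}

\end{document}
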